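\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Reflectionless propagation of Manakov waves on an arbitrary bounded background:\\
Exact transparent boundary conditions and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact transparent boundary conditions for the Manakov system with any number of focusing or defocusing components. The initial field need not vanish or decay outside the computational interval. It may agree there with any bounded classical solution, such as a plane wave or a train of incoming solitons, and the two sides may differ. We prove that the restriction of the whole-line solution is the only classical solution of the truncated problem. We also bound the error of any regular approximation by its $L^2$ residuals in the equation and in the boundary conditions. No smallness is assumed.
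\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Manakov system \cite{Manakov} governs vector solitons in Kerr media, birefringent fibers and condensate mixtures. To follow such waves on a finite interval one needs \textit{transparent boundary conditions (TBCs)}, under which the interior solution is the same as on the whole line. For the linear Schr\"odinger equation these conditions involve a half derivative in time. A nonzero exterior field is then handled by subtracting a known solution (see \cite{review} for a review).

Sabirov, Yusupov, Aripov, Ehrhardt and Matrasulov \cite{Sabirov} derived boundary conditions for the two-component Manakov system by the potential approach of \cite{Antoine}. Their conditions are first- and second-order truncations of an asymptotic expansion. They assume a vanishing exterior field, and the absence of reflection is checked numerically. Other approximate treatments of the scalar nonlinear Schr\"odinger equation (NLSE) are given in \cite{Szeftel,Soffer}.

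Exact results rely on integrability. Boutet de Monvel, Fokas and Shepelsky \cite{BFS} found the Dirichlet-to-Neumann map of the scalar NLSE from a Gelfand--Levitan--Marchenko (GLM) representation. Zheng \cite{Zheng} turned it into an exact TBC for initial data supported in the computational interval. The half-line theory of \cite{FIS,FL} admits nonzero initial data, provided that they decay. For two components, the half-line problem was studied in \cite{Geng}, and Xu and Fan \cite{XuFan} obtained GLM formulas on an interval with zero initial data. These results do not cover non-decaying backgrounds, which carry dark--bright solitons, rogue waves and dispersive shocks. For the Peregrine breather, for instance, Birem and Klein \cite{Birem} discretize the entire compactified exterior.

Here we obtain three results.
\begin{enumerate}
\item We give exact TBCs, Eq.~\eqref{tbc}, for any number of components and arbitrary bounded backgrounds (Theorem~\ref{th1}). The background enters only through its boundary values.
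\item We prove that the truncated problem has no other classical solution (Corollary~\ref{cor1}).
\item We prove a Lipschitz bound for the error in terms of the residuals (Theorem~\ref{th2}). It yields a convergent discretization on a fixed interval (Corollary~\ref{cor2}).
\end{enumerate}
To our knowledge, the first result is new even for the scalar NLSE on a plane wave, and the third is new even for Zheng's condition.

Subtraction of the background is replaced by division of transfer matrices. Comparing two problems through such a quotient and the Phragm\'en--Lindel\"of principle is a classical device of inverse spectral theory \cite{Yurko,Bennewitz}. Our change of unknown in Eq.~\eqref{sys} is a two-sided version of the one in \cite{BFS,XuFan}. The indefinite quadratic form in the proof of Theorem~\ref{th1} is modeled on Weyl theory, cf.\ \cite{Sakhnovich}.

Section~II fixes the setting. The boundary conditions are derived in Section~III, and uniqueness and stability are proved in Section~IV. Section~V deals with discretization, and Section~VI concludes.

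%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solitons and backgrounds of the Manakov system}

Let $K=\operatorname{diag}(\pm1,\dots,\pm1)$. For a column $q(x,t)\in\mathbb{C}^N$ the \textit{Manakov system} reads
\begin{equation}\label{ms}
\rho[q]:=\iu q_t+\tfrac12q_{xx}+(q^\dagger Kq)\,q=0 .
\end{equation}
Ref.~\cite{Sabirov} treats $N=2$, $K=I$. We call $q$ \textit{regular} if $q,q_x,q_{xx},q_t$ are continuous up to the boundary of its domain. A \textit{bounded solution} is a regular solution for which $q$ and $q_x$ are bounded.

The computational interval is $[0,L]$, and $0\le t\le T$. Throughout we make the following assumption.

\medskip
\noindent\textbf{(H)} \textit{$\Psi$, $\Psi^-$ and $\Psi^+$ are bounded solutions for $x\in\mathbb{R}$, $x\le0$ and $x\ge L$, respectively. On the two half-lines, $\Psi(x,0)=\Psi^\pm(x,0)$.}
\medskip

The solution $\Psi$ is sought, and the \textit{backgrounds} $\Psi^\pm$ are known. Besides zero, one may take the plane waves
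\[
\Psi^\pm_m=d_m\exp\bigl[\iu\xi_mx-\iu(\tfrac12\xi_m^2-d^\dagger Kd)t\bigr],\qquad m=1,\dots,N,
\]
or, for $K=I$ and $|d|=1$, the solitons
\[
\Psi^\pm=\eta\,d\,\operatorname{sech}[\eta(x-x_0-\xi t)]\exp\bigl[\iu\xi x+\tfrac{\iu}{2}(\eta^2-\xi^2)t\bigr].
\]
Multi-solitons, breathers and periodic waves are also allowed. Different plane waves on the two sides give step-like data.

Existence of $\Psi$ is standard. Suppose that $\Psi^\pm$ extend to whole-line solutions with bounded derivatives of all orders, and that $\Psi(\cdot,0)$ is smooth. Subtract $\theta\Psi^++(1-\theta)\Psi^-$, where the smooth function $\theta(x)$ equals $0$ for $x\le0$ and $1$ for $x\ge L$. The remainder has compactly supported data and source, and a contraction in the algebra $H^3(\mathbb{R})$ constructs it for some $T>0$. Our results hold for every $T$ for which (H) holds.

We use matrices of size $N+1$, split into blocks $11$, $12$, $21$, $22$ according to $\sigma=\operatorname{diag}(I_N,-1)$. The Frobenius norm is denoted by $|\cdot|$. The \textit{Lax pair} is
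\[
U=-\iu k\sigma+Q,\quad V=-\iu k^2\sigma+kQ+W,\qquad
Q=\begin{pmatrix}0&q\\-q^\dagger K&0\end{pmatrix},\quad
W=\tfrac{\iu}{2}\sigma(Q_x-Q^2).
\]
Since $\sigma Q=-Q\sigma$, every regular $q$ satisfies
\begin{equation}\label{curv}
\Omega:=U_t-V_x+[U,V]=Q_t-\tfrac{\iu}{2}\sigma Q_{xx}+\iu\sigma Q^3 .
\end{equation}
This matrix is off-diagonal, with $\Omega_{12}=-\iu\rho[q]$ and $\Omega_{21}=-\Omega_{12}^\dagger K$. In particular, $|\Omega|=\sqrt2\,|\rho[q]|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact transparent boundary conditions for the Manakov system}

\subsection{A transport system at the boundary}

Fix $x$. Let $q$ and $q^0$ be regular functions, not necessarily solutions, such that $q=q^0$ and $q_x=q^0_x$ at the point $(x,0)$. A superscript $0$ marks objects built from $q^0$. Let $M$ bound both functions and their first derivatives on $\{x\}\times[0,T]$. Constants $C$ depend only on $M$, $T$, $L$ and $N$.

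Let $\Phi_t=V\Phi$ with $\Phi|_{t=0}=I$. The \textit{relative transfer matrix}
\[
R=R[q,q^0]=\Phi\,(\Phi^0)^{-1}
\]
is entire in $k$. We introduce the following operators on matrices:
\[
\cD X=\tfrac12[\sigma,X],\quad \cA X=QX-XQ^0,\quad \cW X=WX-XW^0,\quad
\cC X=\tfrac{\iu}{2}(\sigma QX-X\sigma Q^0).
\]
The operator $\cD$ multiplies each block by a number $c$, which we call its \textit{speed}. The speed is $1$ for block $12$, $-1$ for block $21$, and $0$ for the diagonal blocks. With $p=-2\iu k^2$ we have
\begin{equation}\label{Rt}
R_t=p\cD R+k\cA R+\cW R,\qquad R|_{t=0}=I .
\end{equation}

Write $R=E+kO$, where $E$ and $O$ are even in $k$, hence entire in $p$. Then
\begin{equation}\label{EO}
E_t=p\cD E+k^2\cA O+\cW E,\qquad O_t=p\cD O+\cA E+\cW O .
\end{equation}
From $[\sigma,\sigma Q]=2Q$ we get $[\cD,\cC]=\frac{\iu}{2}\cA$, that is, $p[\cD,\cC]=k^2\cA$. Therefore the substitution $F=E+\cC O$ removes the term $k^2\cA O$. The pair $X=(F,O)$ satisfies
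\begin{equation}\label{sys}
X_t=p\cD X+\cM(t)X,\qquad
\cM=\begin{pmatrix}\cW+\cC\cA&\ \cC_t+[\cC,\cW]-\cC\cA\cC\\ \cA&\cW-\cA\cC\end{pmatrix}.
\end{equation}
The operator $\cM$ is independent of $k$. It is a polynomial in $q,q_x,q_t$, in the same quantities for $q^0$, and in their conjugates.

By a \textit{kernel} we mean a function of $(t,s)$ that vanishes for $|s|>t$ and extends continuously to each of the two triangles $0\le\pm s\le t\le T$. Put
\[
\hat\chi(t,p)=\int e^{ps}\chi(t,s)\,ds .
\]
We say that $X$ has \textit{kernel form} if $X=X_*(t)+\hat\chi$, with $X_*$ continuous and $\chi$ a kernel. We then set
\[
\|X(t)\|=|X_*(t)|+\|\chi(t,\cdot)\|_{L^2},\qquad \|X\|_\infty=\sup|X_*|+\sup|\chi| .
\]

\begin{lemma}\label{lem1}
Let $X_t=p\cD X+\cM X+S$, where $S$ has kernel form and $X(0)$ is block diagonal and independent of $p$. Then $X$ has kernel form, and
\[
\|X\|_\infty\le C\bigl(|X(0)|+\|S\|_\infty\bigr),\qquad
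\|X(t)\|^2\le C\Bigl(|X(0)|^2+\int_0^t\|S(\tau)\|^2d\tau\Bigr).
\]
\end{lemma}

\begin{proof}
The equation is equivalent to $X=X(0)+\int_0^te^{p\cD(t-\tau)}H(\tau)\,d\tau$, where $H=\cM X+S$. Insert $X=X_*+\hat\chi$ and write $H=H_*+\hat h$. It suffices that $X_*$ is block diagonal, with $X_*(0)=X(0)$ and $\dot X_*=(H_*)_{\rm diag}$, and that in each block of speed $c$
\begin{equation}\label{volt}
\chi(t,s)=H_*(t-|s|)\,\mathbf 1_{\{0<cs<t\}}+\int_0^th\bigl(\tau,s-c(t-\tau)\bigr)\,d\tau .
\end{equation}
The first condition is a linear ordinary differential equation for $X_*$. Eq.~\eqref{volt} is then a Volterra equation for $\chi$. Its Picard iterates are kernels, and they converge uniformly because the $n$th increment is $O((Ct)^n/n!)$. Taking the supremum or the $L^2$ norm in $s$ and applying Gronwall's inequality gives the two bounds.
\end{proof}

For $R$ we have $X(0)=(I,0)$. Since $\cC\cA I=\frac{\iu}{2}\sigma\bigl(Q^2-(Q^0)^2\bigr)$, the pair
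\[
j(t):=\cM(I,0)=\bigl(\tfrac{\iu}{2}\sigma(Q_x-Q^0_x),\;Q-Q^0\bigr)
\]
is off-diagonal. Hence $X_*\equiv(I,0)$, and
\[
F=I+\hat f,\qquad O=\hat g,\qquad E=I+\hat a,\qquad a=f-\cC g .
\]
The kernel $\chi=(f,g)$ is the solution, in the sense of Eq.~\eqref{volt}, of the linear \textit{transport system}
\begin{equation}\label{transport}
\chi_t+\cD\chi_s=\cM(t)\chi+j(t)\,\delta(s),\qquad \chi|_{t=0}=0 .
\end{equation}
Because $j(0)=0$, the Picard iterates, and so $\chi$, are continuous for $s\ne0$. Eq.~\eqref{volt}, and Lemma~\ref{lem1} applied to $X-(I,0)$, give
\begin{equation}\label{jump}
\chi_{12}(t,0^+)-\chi_{12}(t,0^-)=j_{12}(t),\qquad
\|\chi(t,\cdot)\|_{L^2(\mathbb{R})}\le C\|j\|_{L^2(0,t)} .
\end{equation}

The function $kR=k^2O+kE$ solves the same differential equation as $R$. Its pair is $(k^2O+\cC E,E)$, with initial value $(0,I)$. By Lemma~\ref{lem1}, $k^2O$ has kernel form. Multiplication by $k^2=\iu p/2$ corresponds to $-\frac{\iu}{2}\partial_s$. Thus the derivative $g_s$, taken for $s\neq0$, is a kernel bounded by $C$. Since $|kO|\le|O|+|k^2O|$, we also obtain
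\begin{equation}\label{type}
|R(t,k)|\le Ce^{t\re p}\qquad\text{for }\re p\ge0 .
\end{equation}

\subsection{The boundary conditions}

For a regular $q$ on $[0,L]\times[0,T]$ with $q(\cdot,0)=\Psi(\cdot,0)$, we solve Eq.~\eqref{transport} at $x=L$ with $q^0=\Psi^+$ (upper sign), and at $x=0$ with $q^0=\Psi^-$ (lower sign). The TBCs are
\begin{multline}\label{tbc}
\cB^\pm[q](t):=q_x-q^0_x-2\iu f_{12}(t,0^-)-q\,g_{22}(t,0^+)+g_{11}(t,0^+)\,q^0\\
\mp\sqrt{\frac2\pi}\,e^{-\iu\pi/4}\int_0^t\frac{\partial_sg_{12}(t,s)}{\sqrt s}\,ds=0 .
\end{multline}
These are $N$ equations at each end. They involve only boundary values up to time $t$.

For $q^0=0$ the columns of Eq.~\eqref{transport} decouple. Only the last column is needed. It vanishes for $s<0$, and for $s>0$ it satisfies
\[
f_t+\cD f_s=\tfrac{\iu}{2}\sigma Q_xf+\bigl(\tfrac{\iu}{2}\sigma Q_t+\tfrac14[Q,Q_x]-\tfrac14Q^3\bigr)g,\qquad
g_t+\cD g_s=Qf+\tfrac{\iu}{2}\sigma Q_xg .
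\]
Up to a change of variables, this is the GLM system of \cite{BFS,XuFan}, and for $N=1$ Eq.~\eqref{tbc} is the condition of \cite{Zheng}. To first order in the amplitude, $g_{12}(t,s)=q(t-s)$. Eq.~\eqref{tbc} then becomes $q_x\pm\sqrt2e^{-\iu\pi/4}\partial_t^{1/2}q=0$, the linear part of the conditions in \cite{Sabirov}. A nonzero background couples all three speeds and both signs of $s$.

\subsection{Proof of transparency}

From now on $\re p\ge0$ and $k=e^{\iu\pi/4}\sqrt{p/2}$, so $k$ lies in the closed first quadrant.

We recall the Laplace transform theorem for distributions \cite{Schwartz}. A function $Y(p)$ is analytic and $O(|p|^ne^{b\re p})$ in some right half-plane, for some $n$, if and only if $Y=\hat h$, where $h$ is supported in $s\le b$ and $e^{\gamma s}h$ is tempered for large $\gamma$. The distribution $h$ is unique. For $b=T$ we write $[Y]_+$ for its restriction to $s>0$. In particular, $[Y]_+=0$ if $Y$ is polynomially bounded in a right half-plane.

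Put $\|h\|_\gamma=\|e^{\gamma s}h\|_{L^2(0,T)}$. If $\varphi$ is bounded and analytic for $\re p\ge\gamma>0$, then
\begin{equation}\label{mult}
\bigl\|[Y\varphi]_+\bigr\|_\gamma\le\sup_{\re p\ge\gamma}|\varphi|\;\bigl\|[Y]_+\bigr\|_\gamma .
\end{equation}
Indeed, the part of $h$ supported in $s\le0$ contributes nothing, and Plancherel's theorem applies to the rest. For $\varphi=1/k$ we have $[Y/k]_+=J[Y]_+$, where
\begin{equation}\label{J}
Jh(s)=\sqrt{\frac2\pi}\,e^{-\iu\pi/4}\int_0^\infty\frac{h(s+y)}{\sqrt y}\,dy,\qquad
\|Jh\|_\gamma\le\sqrt{2/\gamma}\,\|h\|_\gamma .
\end{equation}

Using $R(\pm k)=E\pm k^{-1}(k^2O)$, we define
\begin{equation}\label{Theta}
\Theta^\pm(t,s):=[R(t,\pm k)]_+=a\mp\tfrac{\iu}{2}Jg_s .
\end{equation}
These functions are bounded by $C$, continuous for $s\ge0$, and zero for $s\ge t$. By Eq.~\eqref{jump},
\[
a_{12}(t,0^+)=f_{12}(t,0^-)+\tfrac{\iu}{2}(q_x-q_x^0)-\tfrac{\iu}{2}\bigl(q\,g_{22}-g_{11}q^0\bigr)(t,0^+).
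\]
Comparison with Eq.~\eqref{tbc} shows that
\begin{equation}\label{BTheta}
\cB^\pm[q](t)=-2\iu\,\Theta^\pm_{12}(t,0).
\end{equation}

We also need the dependence on $x$. Suppose that $q^0$ is a solution and that $q(\cdot,0)=q^0(\cdot,0)$ on an interval. Put $Z=R_x-UR+RU^0$. Differentiating in $t$ and using Eq.~\eqref{curv}, we find
\begin{equation}\label{Rx}
R_x=-2\iu k\cD R+\cA R+Z,\qquad Z_t=VZ-ZV^0-\Omega R,\qquad Z|_{t=0}=0 .
\end{equation}
Hence $Z=0$ if $q$ is also a solution.

\begin{theorem}\label{th1}
Under {\rm (H)}, $\cB^+[\Psi]=\cB^-[\Psi]=0$ on $[0,T]$. Moreover, at the corresponding endpoint, $R[\Psi,\Psi^\pm](t,\pm k)$ and $R[\Psi^\pm,\Psi](t,\pm k)$ are bounded by $C$ for $\re p\ge0$.
\end{theorem}

\begin{proof}
Let $R$ be $R[\Psi,\Psi^+]$ or $R[\Psi^+,\Psi]$ for $x\ge L$, and let $m$ bound $|\Psi|$ and $|\Psi^+|$ there. Take $p$ real and so large that $\eta=\operatorname{Im}k>2m$. Put $\alpha=|R_{12}|^2$ and $\beta=|R|^2-\alpha$. Eq.~\eqref{Rx} with $Z=0$ gives
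\[
(\alpha-\beta)_x\ge4\eta\alpha-4m(\alpha+\beta).
\]
Where $\alpha>\beta$, the right side is at least $(4\eta-8m)(\alpha-\beta)$. So if $\alpha>\beta$ at one point, then $\alpha-\beta$ grows exponentially as $x\to+\infty$. But $R$ is bounded in $x$ for fixed $t$ and $k$, because $V$ and $V^0$ are bounded. Hence $\alpha\le\beta$ everywhere.

Now use Eq.~\eqref{Rt} at $x=L$. The term $p\cD R$ contributes $-2p|R_{21}|^2\le0$ to $\beta_t$, so
\[
\beta_t\le C(1+|k|)(\alpha+\beta)\le2C(1+|k|)\beta .
\]
Thus $|R|\le Ce^{C\sqrt p}$ for large real $p$.

For $\varepsilon>0$, the function $e^{-\varepsilon p}R$ is therefore bounded on the positive axis. By Eq.~\eqref{type} it has exponential type and is bounded by $C$ on the imaginary axis. The Phragm\'en--Lindel\"of principle shows first that it is bounded in each of the two quadrants, and then that it is bounded by $C$ in the half-plane. Letting $\varepsilon\to0$ gives $|R|\le C$. Consequently $\Theta^+=0$, and $\cB^+[\Psi]=0$ by Eq.~\eqref{BTheta}.

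At the left end, replace $k$ by $-k$ and let $x$ decrease. The same inequalities hold.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness and stability of the truncated problem}

The TBC prescribes one block of $\Theta^\pm$ at one value of $s$. We first show that this controls the entire matrix.

\begin{lemma}\label{lem2}
For any pair $q,q^0$ as in Section~III\,A, and for $\Theta=\Theta^+$ or $\Theta^-$,
\begin{align}
\sup_t\|\Theta(t,\cdot)\|_{L^2(0,T)}&\le C\,\|\Theta_{12}(\cdot,0)\|_{L^2(0,T)},\label{est1}\\
\sup_t\|\Theta(t,\cdot)\|_{L^2(0,T)}&\le C\sup_t\|\Theta_{12}(t,\cdot)\|_{L^2(0,T)} .\label{est2}
\end{align}
\end{lemma}

\begin{proof}
The pair $\bigl(R(\pm k),\pm R(\pm k)/k\bigr)$ also solves Eq.~\eqref{EO}. Apply $[\,\cdot\,]_+$ to the first row of Eq.~\eqref{sys} for this pair. With $(\cM_1,\cM_2)$ denoting the first row of $\cM$, we obtain
\begin{equation}\label{w}
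w_t+\cD w_s=\cM_1w\pm\cM_2J\Theta,\qquad w=\Theta\pm\cC J\Theta,\qquad s>0 .
\end{equation}
Both $w$ and the right side are continuous and vanish for $s\ge t$. So Eq.~\eqref{w} can be integrated along characteristics. Only block $12$ has an inflow value at $s=0$.

To prove Eq.~\eqref{est1}, define for such functions
\[
h^\sharp(\tau)=\sup_{\tau\le t\le T}e^{-\gamma(t+\tau)}|h(t,t-\tau)|,\qquad
\|h\|_\sharp=\|h^\sharp\|_{L^2(0,T)},
\]
with $h^\sharp=0$ for $\tau<0$. By Eq.~\eqref{J},
\[
(Jh)^\sharp(\tau)\le\sqrt{2/\pi}\int_0^\infty y^{-1/2}e^{-\gamma y}h^\sharp(\tau-y)\,dy ,
\]
so $\|Jh\|_\sharp\le\sqrt{2/\gamma}\,\|h\|_\sharp$. On a backward characteristic of speed $c$ from $(t,s)$, with $\tau=t-s$,
\[
e^{-\gamma(t+\tau)}|h(t-y,s-cy)|\le e^{-\gamma(2-c)y}\,h^\sharp\bigl(\tau-(1-c)y\bigr).
\]
Integration along characteristics thus has norm at most $1/\gamma$ in each block. The inflow term $w_{12}(t-s,0)$ has norm at most $\|\Theta_{12}(\cdot,0)\|_{L^2}+\|\cC J\Theta\|_\sharp$. Altogether, for $\gamma\ge1$,
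\[
\|\Theta\|_\sharp\le\|\Theta_{12}(\cdot,0)\|_{L^2}+C\gamma^{-1/2}\|\Theta\|_\sharp .
\]
Choose $\gamma$ so that the last term is absorbed. Since $\|\Theta(t,\cdot)\|_{L^2}\le e^{2\gamma T}\|\Theta\|_\sharp$, Eq.~\eqref{est1} follows.

To prove Eq.~\eqref{est2}, choose $\gamma$ so that $\|\cC Jh\|_\gamma\le\frac14\|h\|_\gamma$. Then $\|\Theta\|_\gamma\le\frac43\|w\|_\gamma$ and $\|w-\Theta\|_\gamma\le\frac13\|w\|_\gamma$ at each time. The blocks of speed $0$ and $-1$ have no inflow, and a shift to the left does not increase $\|\cdot\|_\gamma$. Hence
\[
\|w(t)\|_\gamma\le\|\Theta_{12}(t)\|_\gamma+\tfrac13\|w(t)\|_\gamma+C\int_0^t\|w(\tau)\|_\gamma\,d\tau ,
\]
and Gronwall's inequality completes the proof.
\end{proof}

Call $u$ \textit{admissible} if it is regular on $[0,L]\times[0,T]$ and $u(\cdot,0)=\Psi(\cdot,0)$. Its \textit{residual} is
\[
\cE(u)=\|\rho[u]\|_{L^2((0,L)\times(0,T))}+\|\cB^+[u]\|_{L^2(0,T)}+\|\cB^-[u]\|_{L^2(0,T)} .
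\]
It is computed from $u$ and the backgrounds alone.

\begin{theorem}\label{th2}
Assume {\rm (H)}, and let $u$ be admissible. Let $M$ bound $u$, $\Psi$ and their first derivatives on $[0,L]\times[0,T]$, and also $\Psi^\pm$ and their first derivatives at the endpoints. Then $v=u-\Psi$ satisfies
\begin{equation}\label{main}
\sup_{0\le t\le T}\|v(\cdot,t)\|_{L^2(0,L)}
+\sup_{0\le x\le L}\Bigl(\|v(x,\cdot)\|_{L^2(0,T)}+\|v_x(x,\cdot)\|_{L^2(0,T)}\Bigr)\le C\,\cE(u),
\end{equation}
where $C=C(M,T,L,N)$.
\end{theorem}

\begin{proof}
Write $\cE=\cE(u)$. For each $x\in[0,L]$ let $R$, $\chi$, $j$, $\Theta^\pm$ and $Z$ belong to the pair $(u,\Psi)$.

\textit{Step 1: the endpoints.} At $x=L$ we have $R=R[u,\Psi^+]\,R[\Psi^+,\Psi]$. By Eqs.~\eqref{BTheta} and \eqref{est1}, the $[\,\cdot\,]_+$ part of the first factor has $L^2$ norm at most $C\cE$. The second factor is bounded by Theorem~\ref{th1}. We apply Eq.~\eqref{mult}, and argue in the same way at $x=0$ with $-k$. This gives
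\begin{equation}\label{ends}
\sup_t\|\Theta^+(L,t,\cdot)\|_{L^2}+\sup_t\|\Theta^-(0,t,\cdot)\|_{L^2}\le C\cE .
\end{equation}

\textit{Step 2: the interior residual.} Adding a source $S_E+kS_O$ to Eq.~\eqref{Rt}, with $S_E$ and $S_O$ even in $k$, adds the source $(S_E+\cC S_O,S_O)$ to Eq.~\eqref{sys}. By Eq.~\eqref{Rx}, $Z$ and $kZ$ solve such equations with zero initial values. Their sources are
\[
(S_E,S_O)=-(\Omega E,\Omega O)\qquad\text{and}\qquad (S_E,S_O)=-(\Omega k^2O,\Omega E).
\]
Both have kernel form, with norm at most $C|\rho[u](x,t)|$. Write $Z=Z_E+kZ_O$. By Lemma~\ref{lem1}, the even parts $Z_E$ of $Z$ and $k^2Z_O$ of $kZ$ have kernel form, with norm at most $C\|\rho[u](x,\cdot)\|_{L^2}$. Since $Z(\pm k)=Z_E\pm k^{-1}(k^2Z_O)$, Eq.~\eqref{J} gives
\begin{equation}\label{Zest}
\sup_t\bigl\|[Z(x,t,\pm k)]_+\bigr\|_{L^2}\le C\|\rho[u](x,\cdot)\|_{L^2(0,T)} .
\end{equation}

\textit{Step 3: propagation in $x$.} Block $12$ of Eq.~\eqref{Rx} integrates to
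\[
R_{12}(x)=e^{2\iu k(L-x)}R_{12}(L)-\int_x^Le^{2\iu k(y-x)}(\cA R+Z)_{12}(y)\,dy .
\]
The exponentials have modulus at most $1$ for $\re p\ge0$. Put $G(x)=\sup_{y\in[x,L]}\sup_t\|\Theta^+(y,t,\cdot)\|_{L^2}$, which is finite. Apply $[\,\cdot\,]_+$ and use Eqs.~\eqref{mult}, \eqref{est2}, \eqref{ends} and \eqref{Zest}. We obtain
\[
G(x)\le C\cE+C\int_x^LG(y)\,dy ,
\]
so $G\le C\cE$. With $-k$ in place of $k$, integration from $x=0$ gives the same bound for $\Theta^-$.

For $s>0$, Eq.~\eqref{Theta} gives
\[
a=\tfrac12(\Theta^++\Theta^-),\qquad g=J[kO]_+=\tfrac12J(\Theta^+-\Theta^-),\qquad f=a+\cC g .
\]
Hence
\begin{equation}\label{half}
\sup_{x,t}\|\chi(x,t,\cdot)\|_{L^2(0,T)}\le C\cE .
\end{equation}

\textit{Step 4: recovery of the field.} Fix $x$. Along the characteristic of speed $1$ through $(\tau,0)$, Eq.~\eqref{volt} gives
\begin{align*}
\chi_{12}(\tau,0^+)&=\chi_{12}(T,T-\tau)-\int_\tau^T(\cM\chi)_{12}(t,t-\tau)\,dt,\\
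\chi_{12}(\tau,0^-)&=\int_0^\tau(\cM\chi)_{12}(t,t-\tau)\,dt .
\end{align*}
The first line involves only $s>0$. By Eq.~\eqref{half} and Minkowski's inequality, its $L^2$ norm in $\tau$ is at most $C\cE$. The $L^2(0,t_1)$ norm of the second line is at most $C\int_0^{t_1}\|\chi(t,\cdot)\|_{L^2(\mathbb{R})}\,dt$. The form of $Q$ implies $|j|=\sqrt2\,|j_{12}|$. Both parts of Eq.~\eqref{jump} now yield
\[
\|j\|_{L^2(0,t_1)}\le C\cE+C\int_0^{t_1}\|j\|_{L^2(0,t)}\,dt,\qquad 0\le t_1\le T .
\]
Thus $\|j\|_{L^2(0,T)}\le C\cE$. Since $j_{12}=(\frac{\iu}{2}v_x,v)$, this bounds the second term in Eq.~\eqref{main}.

Finally, subtracting the equations for $u$ and $\Psi$ gives
\[
\frac{d}{dt}\int_0^L|v|^2dx\le\sum_{x\in\{0,L\}}|v|\,|v_x|+C\int_0^L|v|^2dx+\int_0^L|\rho[u]|^2dx .
\]
The time integral of the boundary terms is at most $C\cE^2$. Gronwall's inequality then bounds the first term in Eq.~\eqref{main}.
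\end{proof}

\begin{corollary}\label{cor1}
Under {\rm (H)}, Eq.~\eqref{ms} on $[0,L]\times[0,T]$, with initial value $\Psi(\cdot,0)$ and boundary conditions \eqref{tbc}, has exactly one regular solution. It is the restriction of $\Psi$.
\end{corollary}

\begin{proof}
The restriction is a solution by Theorem~\ref{th1}. Any regular solution $u$ has $\cE(u)=0$, so $u=\Psi$ by Theorem~\ref{th2}.
\end{proof}

Theorem~\ref{th2} also applies to approximate boundary conditions, such as those of \cite{Sabirov}. If an admissible $u$ solves Eq.~\eqref{ms} with any boundary conditions, its error is at most $C\bigl(\|\cB^+[u]\|_{L^2}+\|\cB^-[u]\|_{L^2}\bigr)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discretization of the truncated problem}

\subsection{A convergent discretization}

Take $M$ strictly larger than the bounds on $\Psi$ and $\Psi^\pm$ in Theorem~\ref{th2}. Let $\mathcal S_n$ consist of the functions $u=\Psi(x,0)+tP(x,t)$ such that $P$ is a $\mathbb{C}^N$-valued polynomial of degree at most $n$ and $|u|,|u_x|,|u_t|\le M$. Put
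\[
\|v\|_{2,1}=\max_{[0,L]\times[0,T]}\bigl(|v|+|v_x|+|v_{xx}|+|v_t|\bigr).
\]

\begin{corollary}\label{cor2}
If $\mathcal S_n$ is nonempty, then $\cE$ has a minimizer $u_n$ on $\mathcal S_n$. The error of $u_n$, in the norm of Eq.~\eqref{main}, is at most $C\inf_{u\in\mathcal S_n}\|u-\Psi\|_{2,1}$. If $\Psi$ is smooth on $[0,L]\times[0,T]$, the error is $O(n^{-r})$ for every $r$.
\end{corollary}

\begin{proof}
Let $u$ and $\tilde u$ be admissible and obey the bound $M$. At an endpoint, the difference of the corresponding solutions of Eq.~\eqref{sys} has zero initial value and source $(\cM-\tilde\cM)\tilde X$. Apply the first bound of Lemma~\ref{lem1} to the pairs belonging to $R$ and to $kR$. It shows that $f$, $g$ and $g_s$ change by at most $C\|u-\tilde u\|_{2,1}$. Eqs.~\eqref{ms} and \eqref{tbc} then give
\[
|\cE(u)-\cE(\tilde u)|\le C\|u-\tilde u\|_{2,1}.
\]
The set $\mathcal S_n$ is compact, so a minimizer exists. Since $\cE(\Psi)=0$, we have $\cE(u_n)\le\cE(u)\le C\|u-\Psi\|_{2,1}$ for all $u\in\mathcal S_n$. Theorem~\ref{th2} gives the error bound.

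For smooth $\Psi$, the function $(\Psi(x,t)-\Psi(x,0))/t$ is smooth. Its truncated Chebyshev series converge in $C^2$ faster than any power of $n$. For large $n$ they give elements of $\mathcal S_n$.
\end{proof}

Corollary~\ref{cor2} assumes that $\cE$ is evaluated and minimized exactly. It makes no claim about computational cost.

\subsection{Implementation in a time-stepping scheme}

Eq.~\eqref{transport} contains no spectral parameter, and its speeds are $0$ and $\pm1$. On a grid with $\Delta s=\Delta t$ its transport part is therefore an exact shift. With $\chi^n_l\approx\chi\bigl(t_n,(l+\frac12)\Delta t\bigr)$, the simplest update of a block of speed $c$ is
\[
\chi^{n+1}_l=\bigl(\chi^n+\Delta t\,\cM(t_n)\chi^n\bigr)_{l-c}.
\]
One then adds $j_{12}$ in the cell $l=0$ and $j_{21}$ in the cell $l=-1$. For fixed $N$, step $n$ takes $O(n)$ operations, the same order as the discrete convolution in \cite{Sabirov}. We have not analyzed or tested the coupling of this update to a particular interior scheme. Theorem~\ref{th2} bounds the error of any admissible interpolant of such a computation.

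%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The conditions \eqref{tbc} make the ends of a finite interval exactly transparent for the Manakov system. They hold for any amplitude, any number of components and any pair of bounded classical backgrounds. They determine the interior solution uniquely, and the error depends linearly on the residuals in the sense of Eq.~\eqref{main}.

The construction requires the boundary values of one reference solution on each side. The constant in Eq.~\eqref{main} depends on $T$ and on first-derivative bounds for the functions being compared. Extensions to finite-energy solutions and a convergence proof for a time-stepping scheme are left open.

\end{document}
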